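\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{mydef}{Definition}
\newtheorem{mythm}{Theorem}
\newtheorem{myprop}{Proposition}
\newtheorem{mylem}{Lemma}
\newtheorem{myrem}{Remark}

\begin{document}

\title{Stable and unstable shapes of the freely moving leading edge of the lamellipodium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Branching, capping, and lateral flow of actin filament ends are coupled to the motion of the leading edge. The edge advances with a speed depending on the local density of ends, and its slope and speed determine the lateral flow. This is a free boundary problem of the type proposed by Grimm, Verkhovsky, Mogilner, and Meister to explain the shape of keratocytes. For branching rates above the extinction threshold and small membrane load, it is shown to have unique global solutions for large data, including edges with kinks. The main result is that, for an edge with two ends, all these solutions converge exponentially to one strictly convex travelling shape, whose curvature is of the order of the square root of the load. A straight periodic edge, in contrast, is linearly unstable for every positive load. Apart from one degenerate case, arbitrarily small smooth perturbations of it can produce infinite curvature in finite time.
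\end{abstract}

\noindent
{\bf Key words:} lamellipodium, actin, free boundary, travelling wave, Hamilton--Jacobi equation

\medskip
\noindent
{\bf AMS Subject classification:} 35R35, 35F21, 35L60, 35Q92, 92C17

\section{Introduction}

A cell crawling on a flat substrate is led by its lamellipodium, a thin sheet filled with actin filaments \cite{Small}. The filaments form two families, inclined by about $35^\circ$ to either side of the direction of motion. Their growing ends push the leading edge forward and, because of the inclination, slide along it. This sliding is called {\em lateral flow}. Ends are created by {\em branching} from the other family and removed by {\em capping}. In fish keratocytes these processes maintain a smooth convex front, which keeps its shape far longer than any single filament lives.

A front of constant shape needs a normal speed that decreases from the middle to the sides \cite{Lee}. Grimm, Verkhovsky, Mogilner, and Meister \cite{Grimm} traced this grading to lateral flow, which depletes the ends near the sides. In their model the density of ends determines the motion of the edge, and the motion and slope of the edge determine the lateral flow. They proposed this feedback as the explanation for the stability of the keratocyte shape. The graded density has since become the basis of quantitative models of cell shape \cite{Lacayo,Keren}.

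The rigorous theory treats the densities without the feedback. Manhart and Schmeiser \cite{MS} prescribe the edge and the lateral flow speed. Above a threshold for the branching rate they construct nontrivial steady states in several cases, and they prove exponential convergence to them, for periodic edges as well as for edges with zero lateral inflow. They also point out that a complete model has to determine the position of the edge. The Filament Based Lamellipodium Model \cite{MOSS} does so, but its stability has been analyzed only in strongly simplified versions; see \cite{ABS} for a recent account. Stability of travelling waves has been studied rigorously for free boundary models driven by myosin contraction \cite{RB,BST}, which contain no filament geometry. There is also a uniqueness theory for fronts coupled to a diffusing field \cite{BCLM}. In the present problem there is no diffusion, and the densities react to the slope of the front, which may be discontinuous. To our knowledge, neither global solvability nor the stability of a shape has been proven for it.

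In this work the reaction terms of \cite{MS} are combined with the geometry of \cite{Grimm}, and we ask whether the filaments select and maintain a shape of the edge. The answer depends on the boundary conditions. An edge with two ends converges to a unique convex travelling shape if the membrane load $\delta$ is small. The straight periodic edge, whose density distribution is globally stable in \cite{MS}, is destabilized by any positive load. The reason for the difference is a competition between two effects. Lateral flow collects ends in every bump of the edge, which makes the bump grow at a rate of order $\delta$. On the convex shape, perturbations are carried to the sides at the larger rate $\sqrt\delta$.

The paper is organized as follows. In Section \ref{sec:model} the model is derived and rewritten in the frame of the substrate, where it becomes a Hamilton--Jacobi equation coupled to two transport equations with constant speeds. Section \ref{sec:existence} contains global existence and uniqueness for small load (Theorem \ref{thm:existence}). The data may be far from equilibrium and may have kinks, and the normal of the edge may point anywhere strictly between the two filament directions. The central estimate is a one-sided bound in the spirit of Oleinik \cite{Oleinik}. An apparent loss of derivatives in it is removed by John's decomposition of gradients \cite{John} and by a sign property of the branching term. Section \ref{sec:straight} proves the instability of straight edges (Theorem \ref{thm:straight}), with no smallness assumption on the load. The travelling shape is constructed in Section \ref{sec:wave}. Finally, Section \ref{sec:stability} shows that it attracts all solutions of Section \ref{sec:existence} with zero lateral inflow (Theorem \ref{thm:main}).

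\section{Derivation and Reformulation of the Model}
\label{sec:model}

The filaments are straight and at rest relative to the substrate. They point in the directions $(\pm\sin\theta,\cos\theta)$, where $0<\theta<\pi/4$, and we set $c=\tan\theta$. The leading edge is a graph $y=f(x,t)$, $0\le x\le L$, with outward normal $(\sin\varphi,\cos\varphi)$, so that $f_x=-\tan\varphi$. The densities per arclength of right- and left-pointing ends are $u$ and $v$, and $\rho=u+v$. With time and densities scaled as in \cite{MS}, the net production rates of the two families are $R(u,v)$ and $R(v,u)$, where
$$
R(u,v)=\frac{\alpha v}{1+u+v}-u
$$
and $\alpha$ is the ratio of the branching and capping rates. An end that stays on the edge while its filament grows has the horizontal velocity $\pm cf_t/(1\mp cf_x)$, which is the lateral flow law of \cite{Grimm}. The edge moves with normal speed $V(\rho)$. This gives
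\begin{equation}\label{eq:model}
\begin{aligned}
f_t&=\frac{V(\rho)}{\cos\varphi}\,,\\
\partial_t\frac{u}{\cos\varphi}+\partial_x\Big(\frac{cf_t}{1-cf_x}\,\frac{u}{\cos\varphi}\Big)&=\frac{R(u,v)}{\cos\varphi}\,,\\
\partial_t\frac{v}{\cos\varphi}-\partial_x\Big(\frac{cf_t}{1+cf_x}\,\frac{v}{\cos\varphi}\Big)&=\frac{R(v,u)}{\cos\varphi}\,.
\end{aligned}
\end{equation}
As in \cite{MS}, two sets of boundary conditions are considered:
$$
\text{(DBC)}\quad u(0,t)=v(L,t)=0\,,\qquad\qquad\text{(PBC)}\quad u,v,f\ \text{are $L$-periodic}\,.
$$
For (DBC) no values of $f$ are prescribed. We only require that no part of the edge enters from outside the strip, which is made precise in Definition \ref{def:solution}.

The ends share the load of the membrane, so $V$ increases with $\rho$. Lengths are scaled such that the unloaded speed is $1$. Except in Section \ref{sec:straight} we assume
\begin{equation}\label{eq:V}
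V(\rho)=1+\delta\,\Phi(\rho,\delta)\,,\qquad \Phi\in C^\infty((0,\infty)\times[0,1])\,,\qquad \Phi_\rho>0\,,
\end{equation}
with a small load parameter $\delta>0$. An example is the Brownian ratchet law $V=e^{-\delta/\rho}$ \cite{POO}.

\subsection*{The arrival time as unknown}

Let $T(x,y)$ be the time at which the edge passes the point $(x,y)$, so that $T(x,f(x,t))=t$. Define $n$ and $m$, as functions of $(x,y)$, by
\begin{equation}\label{eq:nm}
u=n(\cos\varphi+c\sin\varphi)\,,\qquad v=m(\cos\varphi-c\sin\varphi)\,.
\end{equation}
They count the filaments crossing a horizontal segment of unit length. Let $D_\pm=\partial_y\pm c\,\partial_x$ be the derivatives along the {\em filament lines} $x\mp cy=\text{const}$. Since $u/\cos\varphi=n(1-cf_x)$, the left-hand side of the equation for $u$ equals $f_tD_+n$. This identity also holds in the sense of distributions when $n$ and $T$ are Lipschitz and $T_y$ is bounded below by a positive constant. Thus \eqref{eq:model} becomes
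\begin{equation}\label{eq:lab}
D_+n=\frac{R(u,v)}{V(\rho)}\,,\qquad D_-m=\frac{R(v,u)}{V(\rho)}\,,\qquad \nabla T=\frac{(\sin\varphi,\cos\varphi)}{V(\rho)}\,.
\end{equation}
We use the travelled distance $y$ as evolution variable and prescribe $(n,m,T)=(n_I,m_I,T_I)$ on the line $y=0$. For $\varphi=0$ and $V=1$ the first two equations are the model of \cite{MS} with constant speed.

It remains to eliminate $\varphi$ in favour of $q=T_x$. Fix $0<q_*<\sin\theta$, a number $\lambda$ with $q_*/\sqrt{1-q_*^2}<\lambda<c$, and a set
$$
\cK=\{(n,m)\in[0,N]^2:\ n+m\ge s_*\}\,,\qquad s_*>0\,.
$$
For $(n,m)\in\cK$, $|q|\le q_*$, and small $\delta$, the equation $\sin\varphi=qV(\rho)$ determines $\varphi\in(-\theta,\theta)$ as a smooth function of $(n,m,q,\delta)$. Then \eqref{eq:lab} takes the form
\begin{equation}\label{eq:main}
D_+n=G^+(n,m,T_x)\,,\quad D_-m=G^-(n,m,T_x)\,,\quad T_y+H(n,m,T_x)=0\,,
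\end{equation}
with
$$
H=-\sqrt{V(\rho)^{-2}-q^2}=H^0(q)+\delta H^1(n,m,q,\delta)\,,\qquad H^0(q)=-\sqrt{1-q^2}\,.
$$
The function $H^1$ is smooth and equals $\Phi(\rho,0)/\sqrt{1-q^2}$ for $\delta=0$. For small $\delta$ we have
\begin{gather}
H_n,H_m\ge0\,,\qquad |H_q|\le\lambda\,,\qquad H_{qq}\ge 3/4\,,\label{eq:H}\\
G^+_m,\,G^-_n>0\,,\qquad G^+_q<0<G^-_q\,.\label{eq:G}
\end{gather}
Indeed, it suffices to check strict inequalities at $\delta=0$ (for $H^1_n,H^1_m$ in place of $H_n,H_m$). There $R_u<0<R_v$, and both factors in \eqref{eq:nm} are positive. Moreover $u_\varphi=n(c\cos\varphi-\sin\varphi)\ge0$ and $v_\varphi=-m(c\cos\varphi+\sin\varphi)\le0$ do not vanish simultaneously.

We extend $H^0$ to a smooth even function on $\mathbb R$ whose second derivative is bounded and at least $1$, and we extend $H^1$ smoothly with compact support in $q$. Then $H_{qq}\ge3/4$ for all $q$. The Lagrangian is $\ell(n,m,w)=\max_q\,(qw-H(n,m,q))$. Throughout, $\|\cdot\|$ is the $L^\infty$-norm with respect to $x$.

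\section{Global Existence and Uniqueness}
\label{sec:existence}

Let $M>2/\sin\theta$ be arbitrarily large, and put $q_*=\sin\theta-1/M$ and $q_0=\sin\theta-2/M$. The class $\cD_M$ consists of all data such that $n_I,m_I$ have Lipschitz constant at most $M$,
$$
|T_I'|\le q_0\,,\qquad T_I''\le M\quad\text{in the sense of distributions}\,,
$$
and
\begin{align*}
\text{for (PBC):}\quad& n_I,m_I,T_I\ \text{are periodic},\quad 1/M\le n_I,m_I\le M\,,\\
\text{for (DBC):}\quad& n_I(0)=m_I(L)=0\,,\quad n_I\ge x/M\,,\quad m_I\ge(L-x)/M\,,\\
&T_I'(0+)\le-\delta^{3/4}\,,\quad T_I'(L-)\ge\delta^{3/4}\,.
\end{align*}
The one-sided bound on $T_I''$ allows kinks pointing into the cell. The last line asks the edge to bend back very slightly at its two ends. The travelling shape will have slopes of the larger order $\sqrt\delta$ there.

\begin{mydef}\label{def:solution}
A solution is a locally Lipschitz triple $(n,m,T)$ on $[0,L]\times[0,\infty)$ with $(n,m)\in\cK$, $|T_x|\le q_*$, and $T_{xx}$ bounded from above on bounded sets, such that $n,m$ satisfy their equations in \eqref{eq:main} almost everywhere, the initial and boundary conditions hold, and
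\begin{equation}\label{eq:Fermat}
T(x,y)=\min_{\xi(y)=x}\Big\{T_I(\xi(0))+\int_0^y\ell\big(n(\xi,y'),m(\xi,y'),\dot\xi\big)\dd y'\Big\}\,.
\end{equation}
The paths $\xi\in H^1(0,y)$ take values in $[0,L]$ for (DBC) and in $\mathbb R$ for (PBC).
\end{mydef}

Formula \eqref{eq:Fermat} is Fermat's principle for the first arrival time. It gives the viscosity solution of the equation for $T$ \cite{CS}, with state constraints in the case (DBC) \cite{Soner}. Its minimizers will be called {\em rays}.

To define the branching threshold, consider for $r\ge1$ the eigenvalue problem
\begin{equation}\label{eq:eigen}
c\tilde n'=\alpha_*(r)\tilde m-r\tilde n\,,\qquad -c\tilde m'=\alpha_*(r)\tilde n-r\tilde m\,.
\end{equation}
For (PBC) it is solved by $\tilde n=\tilde m=1$ and $\alpha_*(r)=r$. For (DBC) it is solved by $\tilde n=\sin bx$, $\tilde m=\sin b(L-x)$, and $\alpha_*(r)=\sqrt{r^2+c^2b^2}$, where $bL\in(\pi/2,\pi)$ and $r\tan bL+cb=0$. The number $\alpha_0=\alpha_*(1)$ is the threshold found in \cite{MS}.

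\begin{mythm}\label{thm:existence}
Let \eqref{eq:V} hold and let $\alpha>\alpha_0$ and $M$ be given. Then $\cK$ and $\delta_0>0$ can be chosen such that, for $0<\delta\le\delta_0$ and all data in $\cD_M$, the problem \eqref{eq:main} with (DBC) or (PBC) has a unique solution.
\end{mythm}

The proof is a fixed point argument for the slope $q$. Constants denoted by $C$, and those in $O(\cdot)$, do not depend on $\delta$, on $y$, or on the data in $\cD_M$.

\subsection*{The straight edge without load}

For $q=\delta=0$ and $\alpha>\alpha_0$ the equations for the densities have a steady state $(n^0,m^0)$, and we write $s^0=n^0+m^0$. For (PBC) it is $n^0=m^0=(\alpha-1)/2$. For (DBC) we recall the construction of \cite{MS} in the form needed later. The functions $s=n+m$ and $d=n-m$ satisfy
\begin{equation}\label{eq:sd0}
cs'=-(a+1)d\,,\qquad cd'=(a-1)s\,,\qquad a=\frac{\alpha}{1+s}\,.
\end{equation}
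Start at $x=L/2$ from $s=\sigma\in(0,\alpha-1)$, $d=0$. To the right, $s'<0<d'$ until the line $s=d$ is crossed transversally, after a finite distance $X(\sigma)$. The function $X$ is continuous and tends to infinity as $\sigma$ approaches the rest point $\alpha-1$. By linearization,
$$
X(0+)=\frac{c}{\sqrt{\alpha^2-1}}\arctan\sqrt{\frac{\alpha+1}{\alpha-1}}\,.
$$
This expression decreases in $\alpha$ and equals $L/2$ for $\alpha=\alpha_0$. We can therefore fix $\sigma_1<\sigma_2$ in $(0,\alpha-1)$ with
\begin{equation}\label{eq:shoot}
X(\sigma_1)<L/2<X(\sigma_2)\,.
\end{equation}
A solution of $X(\sigma)=L/2$ gives a steady state with $n^0(x)=m^0(L-x)>0$ for $x>0$ and with $(s^0)'>0$ on $[0,L/2)$.

For both boundary conditions, direct computation gives
\begin{equation}\label{eq:secant}
\begin{pmatrix}R(n,m)-R(n^0,m^0)\\R(m,n)-R(m^0,n^0)\end{pmatrix}
=\cA(x,n+m)\begin{pmatrix}n-n^0\\m-m^0\end{pmatrix},
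\end{equation}
where
$$
\cA(x,s)=\frac{\alpha}{(1+s)(1+s^0)}\begin{pmatrix}-m^0&1+n^0\\1+m^0&-n^0\end{pmatrix}-\begin{pmatrix}1&0\\0&1\end{pmatrix}.
$$
In particular, $\cA(x,s^0)$ is the Jacobian at the steady state. The set $\cK$ will be chosen with $s_*<s^0<N$.

\begin{mylem}\label{lem:linear}
There are $\kappa_0,\eta_0,C>0$, depending on $\cK$, with the following property. Let $w=(\nu,\mu)$ be a bounded solution of $(D_+\nu,D_-\mu)=\cB w+g$ for $y\ge y_0$ with (DBC) or (PBC), where $|\cB(x,y)-\cA(x,s(x,y))|\le\eta_0$ for a function $s$ with values in $[s_*,2N]$. Then
$$
\|w(y)\|\le Ce^{-\kappa_0(y-y_0)}\|w(y_0)\|+C\int_{y_0}^ye^{-\kappa_0(y-y')}\|g(y')\|\dd y'\,.
$$
\end{mylem}

\begin{proof}
For a vector function $\Omega(x)$ let $\mathcal L\Omega=(c\Omega_1',-c\Omega_2')-\cA\Omega$. The stationary equations imply
$$
\mathcal L(n^0,m^0)=\frac{\alpha s}{(1+s)(1+s^0)}\,(m^0,n^0)\,.
$$
For (PBC) take $\Omega=(n^0,m^0)$. For (DBC) add the vector $\e(e^{\alpha x/c},e^{\alpha(L-x)/c})$. Since $\cA_{11}\le-1$ and $\cA_{12}\le\alpha$, this contributes at least $\e$ to the first component of $\mathcal L\Omega$ for $x\ge L/2$. For $x\le L/2$ it contributes $O(\e)$, and $m^0$ is bounded away from zero there. The second component is treated symmetrically. For small $\e$ we obtain a strictly positive $\Omega$ with $\mathcal L\Omega\ge2\kappa_0\Omega$ for some $\kappa_0>0$.

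The off-diagonal entries of $\cA$ are positive. Comparison with multiples of $e^{-2\kappa_0y}\Omega$ and Duhamel's formula therefore prove the estimate for $\cB=\cA$, with the rate $2\kappa_0$. In general we include $(\cB-\cA)w$ in $g$ and use Gronwall's inequality.
\end{proof}

Since $\cK$ is arbitrary here, \eqref{eq:secant} and the lemma show that $(n^0,m^0)$ is the only nonnegative steady state with $n+m>0$.

\subsection*{The densities for a prescribed slope}

For a small number $\eta>0$, independent of $\delta$, let
$$
k(y)=\Big(\frac1{M+1}+\frac y2\Big)^{-1},\qquad K(y)=2k(y)+\eta\,.
$$
Let $\cQ$ be the set of functions $q(x,y)$, periodic in the case (PBC), with
\begin{equation}\label{eq:Q}
|q|\le\min\{q_*,LK(y)\}\,,\qquad q_x\pm\lambda^{-1}q_y\le K(y)\,,
\end{equation}
the latter in the sense of distributions. This set is convex, closed, and bounded in $BV_{loc}$, hence compact in $L^1_{loc}$. Taking the upper limit of mollifications as representative, we have pointwise
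\begin{equation}\label{eq:cone}
q(x',y')-q(x,y)\le K(\min\{y,y'\})(x'-x)\qquad\text{if }\lambda|y'-y|\le x'-x\,.
\end{equation}

\begin{mylem}\label{lem:lines}
Let $q\in\cQ$ and let $\Sigma$ be a piece of a filament line between the heights $y_0$ and $y_0+1$. Then the variation of $q$ along $\Sigma$ is at most $CK(y_0)$, and
$$
\int_\Sigma|q(x,y+h)-q(x,y)|\dd y\le CK(y_0)\,h
$$
for small $h>0$, with $C$ independent of $\eta$.
\end{mylem}

\begin{proof}
By symmetry it suffices to consider a line $\Pi(y)=(x_0+cy,y)$. Since $c>\lambda$, \eqref{eq:cone} shows that $q(\Pi(y))-c\int^yK$ is nonincreasing. Together with $|q|\le LK$ this bounds the variation. For $(x,y)=\Pi(y)$ and $h'=\lambda h/(c-\lambda)$, \eqref{eq:cone} also gives
$$
q(\Pi(y+h))-CK(y_0)h\le q(x,y+h)\le q(\Pi(y-h'))+CK(y_0)h\,.
$$
Thus the integrand is at most $CK(y_0)h$ plus the variation of $q\circ\Pi$ on $[y-h',y+h]$, and integration gives the claim. The heights for which one of the comparison points lies outside the domain form a set of measure $O(h)$, on which we use $|q|\le LK$.
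\end{proof}

\begin{mylem}\label{lem:densities}
There are a set $\cK$ and a constant $C_*$ such that, for every small $\eta$, there are $Y,C,\delta_0$ with the following property. For $\delta\le\delta_0$, $q\in\cQ$, and data in $\cD_M$, the problem $D_+n=G^+(n,m,q)$, $D_-m=G^-(n,m,q)$ has a unique solution. It takes values in $\cK$ and satisfies
\begin{gather}
|\nabla n|+|\nabla m|\le C\,,\qquad \partial_xD_+n\ge-C\,,\qquad\partial_xD_-m\le C\,,\label{eq:Lip}\\
\|(n-n^0,m-m^0)\|_{W^{1,\infty}((0,L)\times(Y,\infty))}\le C_*\eta\,.\label{eq:close}
\end{gather}
\end{mylem}

\begin{proof}
{\em Step 1: choice of $\cK$.} We temporarily modify $\Phi$ near $\rho=0$, so that $G^\pm$ are defined and $G^+_m,G^-_n>0$ on all of $[0,N]^2$. For small $\delta$ the bounds below do not depend on the modification, so it can be confined to values of $\rho$ that are never reached.

The factors in \eqref{eq:nm} lie between $\cos2\theta/\cos\theta$ and $1/\cos\theta$. Furthermore $G^+\ge0$ for $n=0$, and $G^+<0$ for $u\ge\alpha$. Hence $[0,N]^2$ is invariant if $N\ge\alpha\cos\theta/\cos2\theta$, and we take $N$ larger than the data as well. Integration along filament lines and the contraction principle give a unique global solution. The system is cooperative, so the comparison principle holds.

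There are $a_0,a_1>0$ with $G^+\ge a_0m-a_1n$ and $G^-\ge a_0n-a_1m$. A subsolution of the corresponding linear system is $e^{-a_1y}(1,1)$ for (PBC). For (DBC) we take
$$
e^{-(a_1+cb\coth bL)y}\,\big(\sinh bx,\ \sinh b(L-x)\big)\,,
$$
with $b$ so large that $cb\le a_0\sinh bL$. A fixed positive multiple of the subsolution lies below $(n,m)$.

Now choose $r>1$ with $\alpha_*(r)<\alpha$. There is $q_1>0$ such that $G^+\ge\alpha_*(r)m-rn$ and $G^-\ge\alpha_*(r)n-rm$ whenever $|q|,n,m\le q_1$ and $\delta$ is small. If $\eta\le q_1/(2L)$, then $|q|\le q_1$ beyond a height $Y_1$ independent of $\eta$. Small multiples of the eigenfunction in \eqref{eq:eigen} are subsolutions for $y\ge Y_1$, and a fixed one of them lies below $(n,m)$ at $y=Y_1$. Altogether $n+m\ge s_*>0$ everywhere, with $s_*$ independent of $\eta$ and $\delta$.

{\em Step 2: approach to the steady state.} Let $\delta\le\eta$. By \eqref{eq:secant}, Lemma \ref{lem:linear} applies to $(n-n^0,m-m^0)$ with $g=O(|q|+\delta)=O(K(y))$. Beyond a height $Y_2$ we therefore have $K\le2\eta$ and $|n-n^0|+|m-m^0|\le C\eta$, with $C$ independent of $\eta$.

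{\em Step 3: derivatives.} The difference $w=(n,m)(x,y+h)-(n,m)(x,y)$ satisfies the boundary conditions, is $O(h)$ at $y=0$, and solves
$$
(D_+w_1,D_-w_2)=\cB w+g\,,\qquad |g|\le C|q(x,y+h)-q(x,y)|\,.
$$
Here $\cB$ is bounded, and $\cB=\cA(x,s^0)+O(\eta)$ for $y\ge Y_2$. Let $\hat w$ solve $(D_+\hat w_1,D_-\hat w_2)+\hat w=g$ with the same boundary conditions and zero initial data. Lemma \ref{lem:lines} gives $|\hat w|\le CK(y)h$, with $C$ independent of $\eta$. The function $w-\hat w$ solves the system for $w$ with the inhomogeneity $\cB\hat w+\hat w=O(K(y)h)$. We apply Gronwall's inequality up to $Y_2$ and Lemma \ref{lem:linear} afterwards. It follows that $n_y,m_y$ are bounded, and that beyond some height $Y\ge Y_2$ they are at most $C\eta$, again with $C$ independent of $\eta$.

The identities $cn_x=G^+-n_y$ and $cm_x=m_y-G^-$ now give \eqref{eq:close} and the first bound in \eqref{eq:Lip}. The other two follow from $q_x\le K$ and the signs of $G^\pm_q$ in \eqref{eq:G}.
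\end{proof}

\subsection*{The edge for prescribed densities}

For smooth $n,m$ we write $H_x,H_{qx},H_{xx}$ for the derivatives of $H(n(x,y),m(x,y),q)$. Away from the boundary, a ray and its momentum $p=\ell_w$ satisfy
\begin{equation}\label{eq:rays}
\dot\xi=H_q\,,\qquad\dot p=-H_x=-H_nn_x-H_mm_x\,.
\end{equation}
A bound on the curvature of the edge seems to require bounds on $n_{xx}$ and $m_{xx}$, which fail at kinks. However, as long as $|p|\le q_*$, rays cross the filament lines transversally. The derivative of any function $w$ along a ray is $\dot w=D_\pm w+(H_q\mp c)w_x$, and so
\begin{equation}\label{eq:John}
H_nw_x=\chi_+(\dot w-D_+w)\,,\qquad H_mw_x=\chi_-(\dot w-D_-w)\,,
\end{equation}
with
$$
\chi_+=\frac{H_n}{H_q-c}\le0\,,\qquad\chi_-=\frac{H_m}{H_q+c}\ge0\,.
$$
This is the form that the decomposition of \cite{John} takes for our system. Under \eqref{eq:Lip}, the quantities $\dot p$, $\chi_\pm$, and $\dot\chi_\pm$ are $O(\delta)$.

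\begin{mylem}\label{lem:edge}
Let first $\eta$ and then $\delta_0$ be chosen small enough, and let $(n,m)$ be as in Lemma \ref{lem:densities}. Then the function $T$ defined by \eqref{eq:Fermat} is Lipschitz, solves $T_y+H(n,m,T_x)=0$ almost everywhere, and satisfies $T_x\in\cQ$.
\end{mylem}

\begin{proof}
We regularize $(n,m)$ by composing it with a slight contraction of the plane towards $(L/2,1)$, or with a small shift in $y$ for (PBC), and then mollifying. The result is smooth on the closed strip and has values in $\cK$. Since $D_\pm$ have constant coefficients, it satisfies \eqref{eq:Lip} and \eqref{eq:close} with slightly larger $C,C_*,Y$. In Steps 1--3, $(n,m)$ denotes this regularization.

We use the following standard facts \cite[Chapter 6]{CS}. Rays exist and $T$ is continuous. If a ray starts at an interior point, then $T_I$ is differentiable there and $p(0)=T_I'(\xi(0))$. The final momentum of an interior ray belongs to the superdifferential of $T(\cdot,y)$.

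{\em Step 1: for (DBC), a ray can touch the boundary only at its end point.} By symmetry we consider the boundary $x=0$. Where $\xi<L$, variations to the right are allowed, and they give $\dot p\le-H_x$ in the sense of distributions. Hence $p$ has one-sided limits and can only jump downwards. Let $p^*(n,m)$ be the zero of $H_q$. It is $O(\delta)$ together with its derivatives, and $\dot\xi$ has the sign of $p-p^*$.

If $\xi(0)=0$, a variation of the initial point gives $p(0+)\le T_I'(0+)\le-\delta^{3/4}$. Then $\dot\xi(0+)<0$, which is impossible. Suppose next that the first contact with the boundary is $\xi(y_1)=0$, with $0<y_1<y$. Then $\dot\xi(y_1-)\le0\le\dot\xi(y_1+)$. Since $p$ cannot jump upwards, both limits vanish and $p=p^*$ at $y_1$.

If $y_1\ge Y$, then \eqref{eq:close} shows that the derivative of $p^*$ along the ray is $O(\delta\eta)$ near $y_1$. Immediately after $y_1$ we therefore have
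$$
\frac{\dd}{\dd y}(p-p^*)\le-\delta\Big(\Phi_\rho(s^0(0),0)\,(s^0)'(0)+O(\eta+\delta)\Big)\,,
$$
where the constant in the error term is independent of $\eta$. For small $\eta$ the right-hand side is negative, and the ray would leave the strip. If $y_1<Y$, then \eqref{eq:rays} gives $|p|+|\dot\xi|\le C\delta$ on $[0,y_1]$, whence $\xi(0)\le C\delta$. But then $p(0)=T_I'(\xi(0))\le-\delta^{3/4}+MC\delta$, a contradiction for small $\delta$.

{\em Step 2: the one-sided bound.} Assume that $|p|\le q_*$ along all rays ending at the height $y$. We claim that, for a suitable constant $A$,
\begin{equation}\label{eq:Oleinik}
T_{xx}(\cdot,y)\le k(y)+A\sqrt\delta\,,\qquad\|T_x(\cdot,y)\|\le L\big(k(y)+A\sqrt\delta\big)+C\delta\,.
\end{equation}
Along a ray ending at an interior point $x$, let $B=\chi_+n_x+\chi_-m_x=O(\delta)$. We use \eqref{eq:John} with $w=n_x$ and $w=m_x$, then \eqref{eq:Lip} and the signs of $\chi_\pm$:
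\begin{equation}\label{eq:Hxx}
H_{xx}=\dot B-\chi_+\partial_xD_+n-\chi_-\partial_xD_-m+O(\delta)\ge\dot B-C\delta\,.
\end{equation}
Put $P=k+A\sqrt\delta-B$. Since $\dot k=-k^2/2$ and $H_{qx}=O(\delta)$,
$$
\dot P+H_{qq}P^2+2H_{qx}P+H_{xx}\ge-\frac{k^2}2+\frac34\big(k+A\sqrt\delta\big)^2-C\delta\,,
$$
with $C$ independent of $A$ as long as $A\sqrt\delta\le1$. We choose $A$ such that the right-hand side is nonnegative. Also $P(0)\ge M$.

Let $\zeta$ solve $\dot\zeta=(H_{qq}P+H_{qx})\zeta$ with $\zeta(y)=1$. The second variation of $\ell$ in the direction $\zeta$ is
$$
\frac{(\dot\zeta-H_{qx}\zeta)^2}{H_{qq}}-H_{xx}\zeta^2=(H_{qq}P^2-H_{xx})\zeta^2\le\frac{\dd}{\dd y}(P\zeta^2)\,.
$$
Using $\xi\pm h\zeta$ as competitors in \eqref{eq:Fermat}, we obtain
$$
\limsup_{h\to0}\frac{T(x+h,y)+T(x-h,y)-2T(x,y)}{h^2}\le(M-P(0))\zeta(0)^2+P(y)\le P(y)\,.
$$
This holds at every interior point. After a slight increase of $A$ to absorb $B$, it gives the first inequality in \eqref{eq:Oleinik}.

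For (PBC) the second inequality follows because $T_x$ has mean zero. For (DBC), rays ending at points $x\to0$ converge, along a subsequence, to a solution of \eqref{eq:rays} in the strip that ends at $x=0$. It has $\dot\xi(y)\le0$, and so $T_x(0+,y)\le C\delta$. Likewise $T_x(L-,y)\ge-C\delta$, and the second inequality again follows from the first.

{\em Step 3: $|p|\le q_*$ along all rays.} Fix an integer $J$ with $Lk(J)\le q_0/2$. Up to the height $J$ we have $|p|\le q_0+CJ\delta\le q_*$. Suppose the claim holds for rays ending at heights up to $j\ge J$. Then \eqref{eq:Oleinik} gives $\|T_x(\cdot,j)\|\le q_0$. The restriction of a longer ray to $[0,j]$ is an interior ray, so $|p(j)|\le q_0$, and $|p|\le q_0+C\delta\le q_*$ up to the height $j+1$. By induction, \eqref{eq:Oleinik} holds for all $y$.

{\em Step 4: conclusion.} Since the rays are interior, $T$ solves its equation almost everywhere by dynamic programming, and it is Lipschitz. When the regularization is removed, $T$ converges locally uniformly by \eqref{eq:Fermat}, and $T_x$ converges almost everywhere by \eqref{eq:Oleinik}. The equation and the bounds pass to the limit. For $q=T_x$ we then have
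\begin{equation}\label{eq:cone2}
q_x\pm\lambda^{-1}q_y=\partial_x\big(q\mp\lambda^{-1}H(n,m,q)\big)\le2\big(k+A\sqrt\delta\big)+C\delta\,,
\end{equation}
because $0\le1\mp H_q/\lambda\le2$. Hence \eqref{eq:Q} holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Lemmas \ref{lem:densities} and \ref{lem:edge} define a map $q\mapsto(n,m)\mapsto T_x$ of $\cQ$ into itself. If $q_j\to q$ in $L^1_{loc}$, then the corresponding densities converge locally uniformly, by \eqref{eq:Lip} and uniqueness in Lemma \ref{lem:densities}. By \eqref{eq:Fermat} the same is true for the arrival times, and their $x$-derivatives converge in $L^1_{loc}$ because $\cQ$ is compact. Thus the map is continuous, and the Schauder--Tychonoff theorem gives a solution with $T_x\in\cQ$.

Let $(\nu,\mu,\Theta)$ be the difference of two solutions with the same data, and let $E=\|\nu\|+\|\mu\|$. We work on a bounded range of $y$, with constants depending on the two solutions. Formula \eqref{eq:Fermat} gives $\|\Theta(y)\|\le C\int_0^yE$. Subtracting the equations, we find
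$$
D_+\nu=g\,\Theta_x+O(E)\,,\qquad\Theta_y+\hat\lambda\,\Theta_x=O(E)\,,
$$
where $g$ and $\hat\lambda$ are averages of $G^+_q$ and $H_q$, and $|\hat\lambda|\le\lambda$. Therefore
$$
D_+\nu=\frac{g}{c-\hat\lambda}\,D_+\Theta+O(E)\,.
$$
By the computation \eqref{eq:cone2}, the slopes of both solutions satisfy \eqref{eq:cone} with a constant in place of $K$. As in Lemma \ref{lem:lines}, they have uniformly bounded variation along filament lines, and so has $g/(c-\hat\lambda)$. We integrate by parts along almost every such line, starting from its initial point, where $\nu=0$. With the same argument for $\mu$ this gives
$$
E(y)\le C\sup_{y'\le y}\|\Theta(y')\|+C\int_0^yE\le C\int_0^yE\,.
$$
Hence $E=0$ and $\Theta=0$.
\end{proof}

\section{When the Edge Is Straight}
\label{sec:straight}

For (PBC) and $\alpha>1$, the straight edge with $n=m=\rho^0/2$, $\rho^0=\alpha-1$, is a travelling wave. In this section $V$ is any smooth positive function with $V'(\rho^0)>0$, and lengths are scaled such that $V(\rho^0)=1$. By the implicit function theorem the form \eqref{eq:main} is valid near this state. With
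$$
\beta=\rho^0V'(\rho^0)>0\,,\qquad\gamma=1-1/\alpha>0\,,
$$
the derivatives at the straight state are
\begin{equation}\label{eq:flat}
\begin{gathered}
G^+_n=G^-_m=-1-\gamma/2\,,\qquad G^+_m=G^-_n=1-\gamma/2\,,\qquad G^\pm_q=\mp c\rho^0\,,\\
H_n=H_m=\beta/\rho^0\,,\qquad H_q=0\,,\qquad H_{qq}=1-\beta\,.
\end{gathered}
\end{equation}
The linearized equations for the perturbations of $s=n+m$, $d=n-m$, and $q$ read
$$
s_y+cd_x=-\gamma s\,,\qquad d_y+cs_x=-2d-2c\rho^0q\,,\qquad q_y+\frac{\beta}{\rho^0}s_x=0\,.
$$
They have solutions proportional to $e^{\tau y+i\omega x}$ if and only if
$$
\tau(\tau+\gamma)(\tau+2)+c^2\omega^2(\tau-2\beta)=0\,.
$$
For every $\omega\ne0$ there is a root $\tau\in(0,2\beta)$. Thus the straight edge is linearly unstable at all wavelengths. For short waves the nonlinear terms do not stop the growth of the curvature.

\begin{mythm}\label{thm:straight}
Let $\alpha>1$, $\beta>0$, and $\beta\ne1$. There is $L_0>0$ with the following property. Let $n_I=m_I=\rho^0/2$, and let $T_I$ be any smooth nonconstant function with period $L\le L_0$ and $|T_I''|\le1$. Then the smooth solution of \eqref{eq:main} exists only up to a finite height, where the curvature of the edge becomes unbounded. The slope, the densities, and the gradients of $n$ and $m$ remain bounded.
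\end{mythm}

Since multiples of $L$ are periods as well, this provides, for every period, such perturbations that are arbitrarily small in any $C^j$-norm.

\begin{proof}
Near the straight state the system for $(n,m,q)$ is strictly hyperbolic, with speeds $\pm c$ and $H_q$. A smooth solution can be continued as long as it stays near this state and its first derivatives are bounded \cite[Section 7.8]{Dafermos}. Let $Z(y)=\max_{y'\le y}\|q(y')\|$. We first argue as long as $Z\le z_0$, with a small constant $z_0>L_0$. Constants are independent of $L$ and $z_0$.

Since $|1-\gamma/2|<1+\gamma/2$, the maximum principle gives $|n-\rho^0/2|+|m-\rho^0/2|\le CZ$. The equation for $q$ can be written as
$$
(\pm c-H_q)q_x=D_\pm q+H_nn_x+H_mm_x\,.
$$
We insert this in the differentiated equations for $n$ and $m$. With the functions $\Psi^\pm(n,m,q)=\int_0^qG^\pm_q/(\pm c-H_q)\dd q=O(Z)$ and with \eqref{eq:flat}, the result is
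$$
D_+(n_x-\Psi^+)=-\Big(1+\frac\gamma2+\beta\Big)n_x+\Big(1-\frac\gamma2-\beta\Big)m_x+O(Z)(1+|n_x|+|m_x|)\,,
$$
and the symmetric equation for $D_-(m_x-\Psi^-)$. The diagonal term dominates again, so $|n_x|+|m_x|\le CZ$.

Along the curves $\dot\xi=H_q$ we have $\frac{\dd}{\dd y}q_x=-H_{qq}q_x^2-2H_{qx}q_x-H_{xx}$, with $H_{qx}=O(Z)$. Let $B=\chi_+n_x+\chi_-m_x=O(Z)$. At the straight state $\chi_\pm G^\pm_q=\beta$. As in \eqref{eq:Hxx}, the identity \eqref{eq:John} therefore gives
$$
H_{xx}=\dot B-(2\beta+O(Z))q_x+O(Z)\,.
$$
With $\varsigma=\operatorname{sign}(1-\beta)$, the function $w=\varsigma(q_x+B)$ satisfies
\begin{equation}\label{eq:Riccati}
\dot w=-\big(|1-\beta|+O(Z)\big)w^2+\big(2\beta+O(Z)\big)w+O(Z)\,.
\end{equation}
Initially $w\le1$, so $w\le C$ and $\varsigma q_x\le C$. Since $q$ has mean zero, $Z\le CL<z_0$ if $L_0$ is small. All the estimates thus hold as long as the smooth solution exists.

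Let $Q(y)=\max_x(-w(x,y))$. Then $Q(0)>0$, because $T_I$ is periodic and nonconstant. The zero mean of $q$ also gives $\|q\|\le L\max_x(-\varsigma q_x)\le L(Q+CZ)$, whence $Z(y)\le2L\max_{y'\le y}Q(y')$. At any height where $Q$ equals its running maximum, \eqref{eq:Riccati} shows that the lower right derivative of $Q$ is at least
$$
\tfrac12|1-\beta|Q^2+\beta Q-CLQ\ge\tfrac12|1-\beta|Q^2>0\,.
$$
Consequently $Q$ always equals its running maximum, and it cannot remain finite for all $y$. The only quantity that can become unbounded is $q_x$. The curvature $\varphi_x\cos\varphi-\varphi_y\sin\varphi$ equals $(1+O(Z))q_x+O(Z)$, which completes the proof.
\end{proof}

\begin{myrem}
Stable straight edges are found in the stochastic simulations of \cite{GT}, where the filament orientations evolve and the membrane has its own mechanics. The results above show that two fixed orientations with the rates of \cite{MS} are not enough to produce this behaviour.
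\end{myrem}

\section{Existence of a Travelling Shape}
\label{sec:wave}

We return to \eqref{eq:V} and consider (DBC). A travelling wave with speed $W$ is a solution of the form $(\bar n(x),\bar m(x),\bar T(x)+y/W)$. Its edge is $f=W(t-\bar T(x))$, and we write $\bar q=\bar T'$. The last equation in \eqref{eq:lab} becomes the graded extension law of \cite{Lee},
\begin{equation}\label{eq:GRE}
V(\rho)=W\cos\varphi\,.
\end{equation}
This suggests that $\varphi$ is of the order $\sqrt\delta$.

\begin{myprop}\label{prop:wave}
Let $\alpha>\alpha_0$. For small $\delta>0$ there is a smooth travelling wave, symmetric about $x=L/2$, such that $(\bar n,\bar m)\to(n^0,m^0)$ and
\begin{equation}\label{eq:shape}
\frac{\bar q(x)}{\sqrt\delta}\to\operatorname{sign}(x-L/2)\sqrt{2\Phi(s^0(L/2),0)-2\Phi(s^0(x),0)}
\end{equation}
in $C^1([0,L])$ as $\delta\to0$. The cell front is strictly convex: for some $\kappa_1>0$,
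\begin{equation}\label{eq:convex}
\kappa_1\sqrt\delta\le\bar q'\le C\sqrt\delta\qquad\text{in }[0,L]\,.
\end{equation}
\end{myprop}

\begin{proof}
Set $\delta=\e^2$ and $\varphi=\e\psi$, and use the unknowns $s=\bar n+\bar m$, $d=\bar n-\bar m$, and $\psi$. Then $\rho=s\cos\varphi+cd\sin\varphi$. With $a=\alpha/(1+\rho)$, the equations for the densities are
$$
s'=S_1:=-\frac{(a+1)(d\cos\varphi+cs\sin\varphi)}{cV}\,,\qquad d'=S_2:=\frac{(a-1)\rho}{cV}\,.
$$
Equation \eqref{eq:GRE} says that $V(\rho)/\cos\varphi$ is constant. By differentiation this is equivalent to $\Delta\psi'=\Gamma$, where
$$
\Delta=\frac{\tan\e\psi}{\e}+\frac{\e\Phi_\rho}{V}(cd\cos\varphi-s\sin\varphi)\,,\qquad
\Gamma=-\frac{\Phi_\rho}{V}(S_1\cos\varphi+cS_2\sin\varphi)\,.
$$
The system is singular at the apex $d=\psi=0$. We therefore consider the vector field $(\Delta S_1,\Delta S_2,\Gamma)$. It is smooth in $(s,d,\psi,\e)$, including $\e=0$, and it commutes with the reflection $(d,\psi)\mapsto(-d,-\psi)$.

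The points $(\sigma,0,0)$ with $\sigma\in[\sigma_1,\sigma_2]$ are rest points. For $\e=0$ their eigenvalues are $0$ and $\pm c^{-1}\sqrt{\Phi_\rho(a^2-1)\sigma}$, where $a>1$. The positive eigenvalue has an eigenvector whose $s$-component vanishes and whose other two components are positive. For small $\e$, the unstable manifold theorem with parameters gives an unstable curve through each rest point. It is a graph over a fixed interval $|d|\le d_0$, depends smoothly on $(\sigma,\e)$, and is invariant under the reflection. We parametrize it by $x$ through $d'=S_2>0$ and $d(L/2)=0$. This yields a smooth symmetric solution of the original system near $x=L/2$.

For $\e=0$, the pair $(s,d)$ solves \eqref{eq:sd0}, and $\psi^2/2=\Phi(\sigma,0)-\Phi(s,0)$. We have $\psi'>0$ at the apex by the form of the eigenvector. To the right of the apex, $\Delta=\psi>0$ and $\psi'=-\Phi_\rho s'/\psi>0$, up to and slightly beyond the distance $X(\sigma)$. The system is regular there. For small $\e$ the solution therefore extends over the same range and is $C^1$-close to the one for $\e=0$, uniformly in $\sigma$.

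By transversality, the distance $X_\e(\sigma)$ to the first zero of $s-d$ is continuous in $\sigma$ and converges uniformly to $X(\sigma)$. By \eqref{eq:shoot} there is a $\sigma$ with $X_\e(\sigma)=L/2$. This gives $\bar m(L)=0$, and $\bar n(0)=0$ by symmetry. As $\e\to0$ we have $\sigma\to s^0(L/2)$, because $(n^0,m^0)$ is unique. Now \eqref{eq:shape} and \eqref{eq:convex} follow from $\bar q=\sin(\e\psi)/V$.

Finally, $H_q=\bar q+O(\delta)$ is negative at $x=0$ and positive at $x=L$, so backward solutions of $\dot\xi=H_q$ stay in the strip. Along any path the increase of $\bar T+y/W$ is at most the integral of $\ell$, with equality along these solutions. Hence \eqref{eq:Fermat} holds.
\end{proof}

For large $M$ and all small $\delta$, the profile $(\bar n,\bar m,\bar T)$ belongs to $\cD_M$.

\section{Stability of the Travelling Shape}
\label{sec:stability}

By \eqref{eq:convex}, the rays of the travelling wave diverge at a rate of order $\sqrt\delta$. This damps perturbations of the slope faster than the feedback through the densities can amplify them. We measure the distance of a solution from the wave by
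$$
E(y)=\|n(\cdot,y)-\bar n\|+\|m(\cdot,y)-\bar m\|\,,\qquad Z(y)=\|T_x(\cdot,y)-\bar q\|\,.
$$

\begin{mythm}\label{thm:main}
Let \eqref{eq:V} and (DBC) hold, and let $\alpha>\alpha_0$ and $M$ be given. There are $\delta_0,\kappa,C>0$ such that, for $0<\delta\le\delta_0$ and all data in $\cD_M$, the solution satisfies
\begin{equation}\label{eq:decay}
E(y)+Z(y)\le Ce^{-\kappa\sqrt\delta\,y}\big(E(0)+Z(0)\big)\qquad\text{for }y\ge0\,.
\end{equation}
Moreover, for some $t_0\in\mathbb R$, the difference $f(x,t)-W(t-t_0-\bar T(x))$ tends to zero exponentially as $t\to\infty$, uniformly in $x$. In particular, every travelling wave with profile in $\cD_M$ is a translate of the one in Proposition \ref{prop:wave}.
\end{mythm}

\begin{proof}
Let $\nu=n-\bar n$ and $\mu=m-\bar m$. Since $T_x\in\cQ$, Lemmas \ref{lem:densities} and \ref{lem:edge} apply to the solution.

{\em The densities.} Subtraction of the equations gives
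\begin{equation}\label{eq:numu}
(D_+\nu,D_-\mu)=\cB\,(\nu,\mu)+O(Z)\,,
\end{equation}
where $\cB$ is the Jacobian of $(G^+,G^-)$ with respect to $(n,m)$, taken at $q=\bar q$ and averaged between $(n,m)$ and $(\bar n,\bar m)$. It is bounded. By \eqref{eq:close} and Proposition \ref{prop:wave}, we may assume $\eta$ and $\delta_0$ so small that $|\cB-\cA(x,s^0)|\le\eta_0$ for $y\ge Y$. Gronwall's inequality on $[0,Y]$ and Lemma \ref{lem:linear} afterwards give
\begin{equation}\label{eq:E}
E(y)\le Ce^{-\kappa_0y}E(0)+C\int_0^ye^{-\kappa_0(y-y')}Z(y')\dd y'\,.
\end{equation}

{\em The slope.} We regularize $(n,m)$ as in Lemma \ref{lem:edge} and follow a ray of the regularized problem. It stays in the interior before its end point and satisfies $|p|\le q_*$. Let $z=p-\bar q(\xi)$, and let bars on $H$ denote evaluation on the wave. Since $\bar H=-1/W$ is constant, $\bar H_n\bar n'+\bar H_m\bar m'+\bar H_q\bar q'=0$. With \eqref{eq:rays} we obtain
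$$
\dot z=-(H_q-\bar H_q)\bar q'-H_n\nu_x-H_m\mu_x-(H_n-\bar H_n)\bar n'-(H_m-\bar H_m)\bar m'\,.
$$
All derivatives of $H$ involving $n$ or $m$ are $O(\delta)$. By $H_{qq}\ge3/4$ and \eqref{eq:convex}, the equation therefore has the form
$$
\dot z=-\Lambda z-H_n\nu_x-H_m\mu_x+O(\delta)(|\nu|+|\mu|)\,,\qquad2\kappa\sqrt\delta\le\Lambda\le C\,,
$$
with $\kappa=\kappa_1/4$. No smallness of $z$ is needed here. The derivatives $\nu_x,\mu_x$ are removed by \eqref{eq:John}: the function $\Xi=z+\chi_+\nu+\chi_-\mu$ satisfies
$$
\dot\Xi=-\Lambda\Xi+\chi_+D_+\nu+\chi_-D_-\mu+O(\delta)(|\nu|+|\mu|)\,.
$$
Initially $|z|\le Z(0)$, and $z=T_x-\bar q$ at almost every end point. By \eqref{eq:numu}, the regularized $D_+\nu$ and $D_-\mu$ are bounded by local averages in $y$ of $C(E+Z)$, up to an error that vanishes with the regularization. We integrate the equation for $\Xi$ and pass to the limit. This gives
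\begin{equation}\label{eq:Z}
\begin{aligned}
Z(y)\le{}&e^{-2\kappa\sqrt\delta\,y}\big(Z(0)+C\delta E(0)\big)+C\delta E(y)\\
&+C\delta\int_0^ye^{-2\kappa\sqrt\delta(y-y')}(E+Z)(y')\dd y'\,.
\end{aligned}
\end{equation}

{\em Conclusion.} Let $E^*$ and $Z^*$ be the suprema of $e^{\kappa\sqrt\delta\,y}E(y)$ and $e^{\kappa\sqrt\delta\,y}Z(y)$ over an arbitrary interval $[0,y_1]$. If $\kappa\sqrt\delta\le\kappa_0/2$, then \eqref{eq:E} and \eqref{eq:Z} imply
$$
E^*\le CE(0)+CZ^*\,,\qquad Z^*\le Z(0)+C\sqrt\delta\,(E^*+Z^*)\,.
$$
For small $\delta$ this proves \eqref{eq:decay}.

Since $T_y-1/W=\bar H-H=O(E+Z)$, the function $T-\bar T-y/W$ converges uniformly and exponentially as $y\to\infty$. Its limit is a constant $t_0$, because $Z\to0$. As $T_y$ lies between positive constants, setting $y=f(x,t)$ gives the statement about $f$. Uniqueness follows by applying \eqref{eq:decay} to a second wave.
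\end{proof}

\begin{myrem}
Theorems \ref{thm:existence} and \ref{thm:main} require a small load, and $\delta_0$ depends on $M$ and on the parameters of the model. Some restriction is inherent in the range $|\varphi|<\theta$ considered here. By \eqref{eq:GRE}, the normal speed along any wave in this range exceeds $W\cos\theta$, so for $\theta=35^\circ$ it varies by less than $19\%$. The stability of waves under large load, and the long-time behaviour of periodic edges after the curvature has blown up, remain open.
\end{myrem}

\end{document}
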